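\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Large deviations and the balanced state for Hawkes networks\\ with a large external input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of nonlinear Hawkes processes on a fixed random graph with mean degree $K$, in the regime where each connection has size $K^{-1/2}$ and the external input has size $K^{1/2}$. Van Vreeswijk and Sompolinsky predicted that excitation and inhibition then cancel dynamically, leaving irregular, asynchronous activity driven by a Gaussian field. We prove this under a finite-dimensional stability condition, for every degree $K\to\infty$, from arbitrarily sparse to dense graphs. We also find the large deviations from balance. For populations of size $n$ their speed is $n/\sqrt K$, and the exponent is the same for almost every graph. We apply the results to excitatory--inhibitory and to purely inhibitory networks.
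\end{abstract}

\section{Introduction}

Counting processes $N^1,\dots,N^n$ without common jumps form a Hawkes process if $N^i$ has intensity
\[
f_i\Big(\mu_i(t)+\sum_{j}\int_{[0,t)}\phi_{ij}(t-s)\,dN^j_s\Big).
\]
Here $f_i$ is the rate function, $\mu_i$ is the external input, and the kernel $\phi_{ij}$ is the effect on $i$ of an event of $j$. Positive kernels excite and negative kernels inhibit. The linear model is due to Hawkes \cite{Hawkes} and the nonlinear one to Br\'emaud and Massouli\'e \cite{BM}. We use the language of neuroscience, in which the components are neurons and the events are spikes.

Gao and Zhu \cite{GZ} found the large deviations of one linear Hawkes process with an exponential kernel and a large initial input. In their model a large input produces a proportionally large number of events. A network with inhibition can instead cancel a large input, and this is the regime we consider. Each neuron receives connections from about $K$ others, chosen at random once and for all. Each connection has size $K^{-1/2}$, and the external input has size $K^{1/2}$. The total excitation and the total inhibition of a neuron therefore both diverge as $K\to\infty$.

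Van Vreeswijk and Sompolinsky \cite{vVS1,vVS2} predicted that such a network cancels these terms by itself, with no tuning of parameters. The mean firing rates should solve a linear equation which does not involve the rate functions. What remains of the input should be a Gaussian process of order one, with a self-consistent covariance. Neurons should fire almost independently, at rates that differ from one neuron to another. This \emph{balanced state} is a standard explanation of irregular firing in the cortex. The original argument concerned binary neurons on sparse graphs. It was extended to dense graphs in \cite{Renart} and to Poisson spiking neurons in \cite{KS}. These derivations are heuristic, and we know of no proof for a Hawkes network on a fixed random graph.

Our first result, Theorem~\ref{thm:LLN}, proves the prediction for any number of populations, for non-exponential as well as exponential kernels, and for any $K\to\infty$. Our second result, Theorem~\ref{thm:LD}, gives the exponential rate of the probability that balance is disturbed. The speed is $n/\sqrt K$, much smaller than the speed $n$ of weakly coupled networks, and the exponent is built from a rate function of the form found in \cite{GZ}. Theorem~\ref{thm:fixed} describes the firing of individual neurons on a given graph. We apply the results to two examples. In the classical excitatory--inhibitory network, the stability condition holds for all time when inhibition is fast enough. In a purely inhibitory network it always holds, and the exponent is explicit.

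We now compare with earlier rigorous work. Large-time deviations of a single Hawkes process were obtained in \cite{BT,Zhu}. The mean-field theory of networks takes connections of size $1/K$, so that the total input stays bounded. See \cite{DFH} for the law of large numbers, \cite{AN} for random graphs, and \cite{GZmf,GWZ} for large deviations. Connections of size $n^{-1/2}$ with mean zero appear in \cite{ELL,PRS}, where all neurons receive the same input. The closest result on balance is that of MacLaurin and Vilanova \cite{MV}, who treat a strongly coupled all-to-all network with no fixed disorder. Fixed disorder with independent centred weights of size $n^{-1/2}$ is understood for diffusions, through the work of Ben Arous and Guionnet \cite{BG}; see \cite{CT} for neural models and \cite{DLZ} for non-Gaussian weights. There the mean input does not diverge.

The balanced regime has both difficulties at once. The inputs are correlated with the graph, and an error in the population rate is fed back with gain $\sqrt K$. From \cite{BG} we take the observation that the likelihood factorizes over the rows of the connectivity matrix. As in \cite{DLZ}, we compare with Gaussian weights by Lindeberg's method. The main new step is Proposition~\ref{prop:mean}. It shows that the mean intensity is a deterministic function of the current common input, up to an error controlled by the \emph{time integral} of the past imbalance, outside an event that is superexponentially small at speed $n/\sqrt K$. The feedback can then be treated by the ideas of Tikhonov's theorem and of Freidlin and Wentzell \cite{FW}.

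Our results concern bounded smooth rate functions, kernels without delay, and finite time intervals. We do not determine the behaviour of the network when the stability condition fails.

Section~\ref{sec:main} states the results and Section~\ref{sec:ex} contains the examples. Theorems~\ref{thm:LLN} and~\ref{thm:LD} are proved in Section~\ref{sec:proofs}. The remaining proofs are in the appendix.

\section{Main results}\label{sec:main}

\subsection{The model and notation}

Fix $T>0$ and integers $d,q\ge1$. There are $n$ sites, and each site carries one neuron from each of $d$ populations. Let $K=K_n\le n$ satisfy
\[
K\to\infty,\qquad p_n:=K/n\to p\in[0,1].
\]
The graph $A=(A^c_{ij}:c\le q,\ i,j\le n)$ consists of independent Bernoulli variables with mean $p_n$. Given $A$, the spike trains $N^i=(N^{i,1},\dots,N^{i,d})$ are counting processes on $[0,T]$ without common jumps. The process $N^{i,a}$ has intensity $f_a(U^{i,a}_t)$, where $U^i_t\in\R^d$ is
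\begin{equation}\label{eq:model}
U^i_t=x(t)+\sqrt K\,\mu(t)+\frac1{\sqrt K}\sum_{c=1}^q\sum_{j=1}^nA^c_{ij}S^{c,j}_t,
\qquad S^{c,j}_t=\int_{[0,t)}H^c(t-s)\,dN^j_s .
\end{equation}
The kernels $H^c$ are $d\times d$ matrices, and $H:=\sum_cH^c$. In the \emph{standard network}, $c$ runs over the pairs $(a,b)$, and $H^{(a,b)}$ has a single nonzero entry $h_{ab}$, in position $(a,b)$. All connections are then independent. The more general form is needed for Theorem~\ref{thm:fixed}. We write $f(y)=(f_a(y_a))_{a\le d}$ and assume the following.

\begin{itemize}
\item[(A1)] $0<f_a\le\bar f<\infty$, $f_a'>0$, and $\log f_a$ has bounded continuous derivatives of orders $1$, $2$ and $3$. The logistic function is an example.
\item[(A2)] $x$ is $C^1$, $\mu$ and $H^c$ are $C^2$, $\mu(0)=0$, and $H(0)$ is invertible. The solution $r$ of the \emph{balance equation}
\begin{equation}\label{eq:balance}
\mu(t)+\int_0^tH(t-s)r(s)\,ds=0
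\end{equation}
satisfies $\inf f_a<r_a(t)<\sup f_a$ for all $a$ and $t$.
\end{itemize}
Differentiating \eqref{eq:balance} gives a Volterra equation of the second kind, so $r$ exists, is unique, and is $C^1$.

Let $\PP$ be the joint law of the graph and the spikes, and $\PP_A$ the conditional law given the graph. The graphs for different $n$ may be coupled in any way. Put
\[
\kappa=\sqrt K,\qquad v_n=n/\sqrt K,\qquad\text{so that}\quad \kappa\le\sqrt n\le v_n .
\]
Events $E_n$ are called \emph{negligible} if $v_n^{-1}\log\PP(E_n)\to-\infty$. Since $n/v_n\to\infty$, events of probability at most $e^{-cn}$ are negligible. The constants $C$ and $c$ may change from line to line.

We use three standard facts about counting processes with bounded intensities \cite{Bremaud}: the likelihood formula with respect to Poisson processes, the fact that the intensity in a smaller filtration is a conditional expectation, and the fact that the intensity in the natural filtration determines the law. We also use Bernstein's inequality. If a martingale starts at zero, has jumps bounded by $b$, and has predictable variation at most $\sigma^2$, then its absolute value exceeds $y$ at some time with probability at most $2\exp(-y^2/(2\sigma^2+2by))$.

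\subsection{The balanced state}

Let $\bar N=n^{-1}\sum_jN^j$. By \eqref{eq:balance}, the input splits as $U^i=M+Y^i$, where
\begin{equation}\label{eq:split}
M_t=x(t)+\kappa\int_{[0,t)}H(t-s)\big(d\bar N_s-r(s)\,ds\big),\qquad
Y^i_t=\frac1\kappa\sum_{c,j}(A^c_{ij}-p_n)S^{c,j}_t .
\end{equation}
We call $M$ the \emph{common input}. It is what remains of the terms of order $\sqrt K$.

The limit is described by a function $m:[0,T]\to\R^d$ and a covariance function $\Sigma$. Let $G$ be a continuous centred Gaussian process with $\EE[G_tG_s^\top]=\Sigma(t,s)$. Given $G$, let $N^*$ have independent Poisson components with intensities $f(m(t)+G_t)$, and put $S^{*c}_t=\int_{[0,t)}H^c(t-s)\,dN^*_s$. The limit equations are
\begin{equation}\label{eq:limit}
\EE f(m(t)+G_t)=r(t),\qquad \Sigma(t,s)=(1-p)\sum_c\EE\big[S^{*c}_t(S^{*c}_s)^\top\big].
\end{equation}

\begin{proposition}\label{prop:wp}
Under (A1)--(A2), the system \eqref{eq:limit} has exactly one solution $(m,\Sigma)$, and both functions are Lipschitz.
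\end{proposition}

Define $F(t,y)=\EE f(y+G_t)$. This function is Lipschitz in $(t,y)$, and $F(t,m(t))=r(t)$. For each $s\in[0,T]$, let $\varphi^s_u$ be the flow of the differential equation
\begin{equation}\label{eq:fast}
\frac{dy}{du}=H(0)\big(F(s,y)-r(s)\big).
\end{equation}
It describes the common input near time $s$ on the time scale $K^{-1/2}$, and its only equilibrium is $m(s)$. Our last assumption is that this equilibrium is stable.

\begin{itemize}
\item[(A3)] For every $s\in[0,T]$, all eigenvalues of $H(0)\nabla_yF(s,m(s))$ have negative real part. Moreover $\varphi^0_u(x(0))\to m(0)$ as $u\to\infty$.
\end{itemize}

\begin{theorem}\label{thm:LLN}
Assume (A1)--(A3). For each $\epsilon>0$, the bounds in (i) and (ii) hold for some $c>0$ and all large $n$.
\begin{enumerate}[(i)]
\item For $t_0\in(0,T]$, and also for $t_0=0$ if $x(0)=m(0)$,
\[
\PP\Big(\sup_{t_0\le t\le T}|M_t-m(t)|>\epsilon\Big)\le e^{-cn/\sqrt K}.
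\]
\item Let $t_1,\dots,t_l\in(0,T]$, let $\psi$ be bounded and measurable, and let $\chi$ be bounded with three bounded continuous derivatives. With $U^*=m+G$,
\[
\PP\Big(\Big|\frac1n\sum_{i=1}^n\psi(N^i)\chi(U^i_{t_1},\dots,U^i_{t_l})-\EE\big[\psi(N^*)\chi(U^*_{t_1},\dots,U^*_{t_l})\big]\Big|>\epsilon\Big)\le e^{-cn/\sqrt K}.
\]
\item For fixed $l$, the law of $(N^1,\dots,N^l)$ under $\PP$ converges in total variation to that of $l$ independent copies of $N^*$.
\end{enumerate}
For almost every sequence of graphs, (i) and (ii) also hold under $\PP_A$, with $c/2$ in place of $c$.
\end{theorem}

We make three comments.
\begin{enumerate}[(a)]
\item The function $x$ does not appear in the limit. The network forgets it after a time of order $K^{-1/2}$.
\item The proof shows that $\sup_t|\bar N_t-\int_0^tr(s)\,ds|\le CK^{-1/2}$ with probability tending to one. So the population rates are given by the linear equation \eqref{eq:balance}, whatever the rate functions are.
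\item Sparse and dense graphs differ only through the factor $1-p$ in \eqref{eq:limit}.
\end{enumerate}

\subsection{Large deviations from balance}

Call $\rho>0$ a \emph{radius of stability} if there are $C_0\ge1$ and $c_0>0$ such that
\begin{equation}\label{eq:radius}
|\varphi^s_u(y)-m(s)|\le C_0e^{-c_0u}|y-m(s)|\qquad\text{for }s\in[0,T],\ u\ge0,\ |y-m(s)|\le\rho .
\end{equation}
Under (A3), every small $\rho$ has this property, by linearization and the compactness of $[0,T]$.

Let $R(z,y)=z\log(z/y)-z+y$ for $z\ge0$, and $R(z,y)=\infty$ for $z<0$. For an absolutely continuous path $g:[0,L]\to\R^d$, put
\begin{equation}\label{eq:action}
I_{s,L}(g)=\int_0^L\sum_{a=1}^dR\big(z_a'(u),F_a(s,g(u))\big)\,du,\qquad z'(u)=r(s)+H(0)^{-1}g'(u),
\end{equation}
and put $I_{s,L}=\infty$ on other paths. Define
\[
V_s(y)=\inf\{I_{s,L}(g):L>0,\ g(0)=m(s),\ g(L)=y\},\qquad
V(\rho)=\inf_{s\le T}\ \inf_{|y-m(s)|=\rho}V_s(y).
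\]

\begin{theorem}\label{thm:LD}
Assume (A1)--(A3) and $x(0)=m(0)$, and let $\rho$ be a radius of stability. Then $0<V(\rho)<\infty$ and
\[
\lim_{n\to\infty}\frac{\sqrt K}{n}\log\PP\Big(\sup_{0\le t\le T}|M_t-m(t)|>\rho\Big)=-V(\rho).
\]
The same limit holds under $\PP_A$ for almost every sequence of graphs.
\end{theorem}

We make two comments.
\begin{enumerate}[(a)]
\item The speed has a simple meaning. An excess or deficit of about $n/\sqrt K$ spikes, within a time $K^{-1/2}$, moves $M$ by an amount of order one. The theorem shows that nothing cheaper does so, including an unusual graph. In particular the speed in Theorem~\ref{thm:LLN}(i) is optimal.
\item The functional \eqref{eq:action} has the form of the rate function in \cite[Theorem 2]{GZ}, with $n/\sqrt K$ in the role of the large initial intensity. The graph enters only by smoothing $f$ into $F(s,\cdot)$.
\end{enumerate}

\subsection{Individual neurons on a fixed graph}

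Theorem~\ref{thm:LLN}(iii) averages over the graph. On a given graph, part of the Gaussian input of each neuron is frozen.

\begin{theorem}\label{thm:fixed}
Assume (A1)--(A3). There is a decomposition $G=G^0+G^1$ into independent centred Gaussian processes, unique in law, such that
\begin{equation}\label{eq:overlap}
\EE[G^0_t(G^0_s)^\top]=(1-p)\sum_c\EE\Big[\EE[S^{*c}_t\mid G^0]\;\EE[S^{*c}_s\mid G^0]^\top\Big].
\end{equation}
For bounded measurable $\psi_1,\dots,\psi_l$,
\[
\EE_A\Big[\prod_{i\le l}\psi_i(N^i)\Big]-\prod_{i\le l}\EE_A[\psi_i(N^i)]\to0\qquad\text{in probability}.
\]
The variables $\EE_A[\psi_i(N^i)]$, $i\le l$, converge jointly in law to independent variables distributed as $\EE[\psi_i(N^*)\mid G^0]$.
\end{theorem}

So neurons are asymptotically independent on a fixed graph, even when they share a positive fraction of their inputs. They are not identically distributed. Indeed, in the standard network, \eqref{eq:overlap} and Jensen's inequality show that the variance of $G^{0,a}_t$ is at least $(1-p)\sum_b(\int_0^th_{ab}(t-s)r_b(s)\,ds)^2$.

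\section{Examples and applications}\label{sec:ex}

\subsection{Example 1: The excitatory--inhibitory network}

Take the standard network with two populations $E$ and $I$, and with the parametrization of \cite{vVS2}:
\[
h_{ab}(t)=J_{ab}\beta_ae^{-\beta_at},\qquad \mu_a(t)=w_a(1-e^{-\beta_at}),\qquad
J=\begin{pmatrix}1&-J_E\\1&-J_I\end{pmatrix}.
\]
All parameters are positive. The balance equation reads $w+Jr=0$, so
\[
r_E=\frac{J_Iw_E-J_Ew_I}{J_E-J_I},\qquad r_I=\frac{w_E-w_I}{J_E-J_I}.
\]
These rates are positive when $w_E/w_I>J_E/J_I>1$. We assume this, and that they lie in the ranges of $f_E$ and $f_I$.

Write $\gamma_a(s)=\EE f_a'(m_a(s)+G^a_s)$. The matrix in (A3) has determinant $\beta_E\beta_I\gamma_E\gamma_I(J_E-J_I)>0$. So its eigenvalues have negative real part exactly when its trace is negative, that is, when
\begin{equation}\label{eq:trace}
\beta_E\gamma_E(s)<J_I\beta_I\gamma_I(s).
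\end{equation}
This holds for all $s\ge0$ if $\beta_I$ is large enough. To see this, note that $\gamma_E\le\sup f_E'$ and that
\[
\sigma^2:=\Sigma_{II}(s,s)\le\sum_bJ_{Ib}^2(\beta_Ir_b/2+\bar f^2)\le C(1+\beta_I).
\]
Let $\zeta$ have density proportional to $f_I'$, and let $\xi$ be an independent standard normal variable. Then $\gamma_I$ is a constant times the density of $\zeta+\sigma\xi$ at a quantile whose level depends only on $r_I$. This density is continuous and positive in $\sigma\ge0$, and its product with $\sigma$ has a positive limit as $\sigma\to\infty$. Hence $\gamma_I\ge c(1+\beta_I)^{-1/2}$, which gives \eqref{eq:trace} for large $\beta_I$.

Theorems~\ref{thm:LLN} and~\ref{thm:fixed} therefore apply for every $T$, provided $x(0)$ lies in the basin of attraction of $m(0)=f^{-1}(r)$. Theorem~\ref{thm:LD} applies when $x(0)=m(0)$.

\subsection{Example 2: The inhibitory network}

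Let $d=1$ and $H(0)=-J<0$. Since $F(s,\cdot)$ has a positive derivative, (A3) holds for every $x(0)$, and every $\rho$ is a radius of stability. Let $\Theta:(0,\infty)\to\R$ be the inverse of the increasing function $w\mapsto w/(1-e^{-w})$. Then
\begin{equation}\label{eq:explicit}
V_s(y)=\frac1J\int_{m(s)}^y\Theta\Big(\frac{F(s,z)}{r(s)}\Big)\,dz .
\end{equation}
Indeed, put $w=\Theta(F(s,g)/r(s))$, so that $F(1-e^{-w})=rw$. Since $z'=r-g'/J$,
\[
R(z',F)\ge-wz'-F(e^{-w}-1)=wg'/J,
\]
with equality when $z'=Fe^{-w}$. Integration gives the lower bound in \eqref{eq:explicit}. Equality holds along the solutions of $g'=Jr(1-w/(e^w-1))$, which move monotonically away from $m(s)$. Points close to $m(s)$ can be reached at arbitrarily small cost, so the bound is sharp.

When $x(0)=m(0)$, Theorem~\ref{thm:LD} thus gives the exponent $\min_{s\le T}\min_\pm V_s(m(s)\pm\rho)$ for every $\rho>0$.

\section{Proofs of Theorems~\ref{thm:LLN} and \ref{thm:LD}}\label{sec:proofs}

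\subsection{The conditional law of the inputs}

For a $d$-dimensional counting path $\omega$, let $|\omega|$ be the sum of its components. For a bounded measurable path $y$, put
\[
\ell_t(\omega,y)=\sum_a\Big(\int_{[0,t)}\log f_a(y^a_s)\,d\omega^a_s-\int_0^tf_a(y^a_s)\,ds\Big).
\]
For a path $w$, a law $\nu$ on paths and a bounded function $g$, put
\[
\langle g\rangle_t^{\omega,w,\nu}=\frac{\int g(y)\,e^{\ell_t(\omega,w+y)}\,\nu(dy)}{\int e^{\ell_t(\omega,w+y)}\,\nu(dy)} .
\]
Let $\mathcal F_t$ be generated by the spikes before time $t$; it does not include the graph. Let $\nu_n$ be the law of the path $\kappa^{-1}\sum_{c,j}(A'_{cj}-p_n)S^{c,j}$, where the spikes are held fixed and the $A'_{cj}$ are new independent Bernoulli variables with mean $p_n$.

Given $A$, the spikes on $[0,t)$ have density proportional to $\prod_ie^{\ell_t(N^i,M+Y^i)}$ with respect to independent unit Poisson processes. The path $M$ is a function of the spikes alone, and $Y^i$ involves $A$ only through the row $(A^c_{ij})_{c,j}$. By Bayes' formula, the rows are therefore \emph{independent given $\mathcal F_t$}, and
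\begin{equation}\label{eq:bayes}
\EE[g(Y^i)\mid\mathcal F_t]=\langle g\rangle_t^{N^i,M,\nu_n}
\end{equation}
if $g$ depends only on the path up to time $t$. In particular, the intensity of $N^i$ under $\PP$ in the filtration $(\mathcal F_t)$ is
\[
\hat\lambda^i_t=\langle f(M_t+y_t)\rangle_t^{N^i,M,\nu_n}.
\]
Let $\gamma$ be the law of $G$. In the same way, $N^*$ has intensity $\lambda^*_t(N^*)$ in its own filtration, where $\lambda^*_t(\omega)=\langle f(m(t)+y_t)\rangle_t^{\omega,m,\gamma}$.

A \emph{test function} is one of the form $g(y)=\chi(y_{t_1},\dots,y_{t_l})$, where $t_1,\dots,t_l\le t$ and $\chi$ is bounded with three bounded continuous derivatives. Constants below depend on $g$ only through $l$ and these bounds. We write $\|\Sigma\|_t=\sup_{u,v\le t}|\Sigma(u,v)|$.

\begin{lemma}\label{lem:compare}
Let $g$ be a test function, and let $\omega$ have $z$ points in $[0,t)$.
\begin{enumerate}[(i)]
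\item For any $w$, $w'$ and $\nu$,
\[
\big|\langle g\rangle_t^{\omega,w,\nu}-\langle g\rangle_t^{\omega,w',\nu}\big|\le C\int_{[0,t)}(|w_s-w'_s|\wedge1)\,(ds+d|\omega|_s).
\]
\item If $\nu'$ and $\nu''$ are centred Gaussian laws on piecewise continuous paths, with covariances $\Sigma'$ and $\Sigma''$, then
\[
\big|\langle g\rangle_t^{\omega,m,\nu'}-\langle g\rangle_t^{\omega,m,\nu''}\big|\le C(1+z)^2\|\Sigma'-\Sigma''\|_t .
\]
\item Let $k\ge1$ and $z\le k$. Let $z_j\ge|N^j|_{t-}$ and $\mathcal J=\{j:z_j\le k\}$, and suppose that $n^{-1}\sum_{j\in\mathcal J}z_j^2\le B$. Let $\gamma_n$ be the centred Gaussian law with covariance
\[
\Sigma_n(u,v)=\frac{1-p_n}{n}\sum_{j\in\mathcal J}\sum_cS^{c,j}_u(S^{c,j}_v)^\top .
\]
Then, with $C$ depending on $B$ but not on $k$,
\[
\big|\langle g\rangle_t^{\omega,m,\nu_n}-\langle g\rangle_t^{\omega,m,\gamma_n}\big|\le e^{Ck}\Big(\frac1\kappa+\frac1n\sum_{j\notin\mathcal J}z_j(z_j\wedge\kappa)\Big).
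\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (A1), the two exponents differ, uniformly in $y$, by at most
\[
\vartheta=C\int_{[0,t)}|w-w'|\,d|\omega|+C\int_0^t(|w-w'|\wedge1)\,ds .
\]
Interpolate linearly between the exponents. The derivative of the average of $g$ is a covariance, and it is bounded by $2\|g\|_\infty\vartheta$. So the difference is at most $2\|g\|_\infty(\vartheta\wedge1)$, which gives (i).

(ii) Let $\Phi(y)=g(y)e^{\ell_t(\omega,m+y)}$. Its second derivative at $y$ is a matrix of signed measures on $[0,t]^2$, with total variation at most $C(1+z)^2e^{\ell_t(\omega,m+y)}$. Let $y^\theta$ be centred Gaussian with covariance $\theta\Sigma'+(1-\theta)\Sigma''$. Gaussian integration by parts, applied first to Riemann sums for the time integral in $\ell_t$, gives
\[
\Big|\frac d{d\theta}\EE\Phi(y^\theta)\Big|\le C(1+z)^2\|\Sigma'-\Sigma''\|_t\;\EE e^{\ell_t(\omega,m+y^\theta)} .
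\]
The same holds with $g=1$, and the quotient rule gives (ii).

(iii) The function $\Phi$ and its first three derivatives, for the supremum norm on $[0,t]$, are bounded by $e^{Ck}$. The summands $\eta_{cj}=\kappa^{-1}(A'_{cj}-p_n)S^{c,j}$ are independent and centred, and $\|S^{c,j}\|\le Cz_j$. Since $p_n=\kappa^2/n$,
\[
\EE\|\eta_{cj}\|\le\frac{C\kappa z_j}n,\qquad \EE\|\eta_{cj}\|^2\le\frac{Cz_j^2}n,\qquad \EE\|\eta_{cj}\|^3\le\frac{Cz_j^3}{n\kappa}.
\]
Change the summands one at a time. For $j\notin\mathcal J$, delete $\eta_{cj}$. By Taylor's formula to first or second order, this changes $\EE\Phi$ by at most $e^{Ck}z_j(z_j\wedge\kappa)/n$. For $j\in\mathcal J$, replace $A'_{cj}-p_n$ by a centred Gaussian variable with the same variance. The new summand obeys the same third moment bound, so this changes $\EE\Phi$ by at most $e^{Ck}/(n\kappa)$. The resulting law is $\gamma_n$.

The same estimates hold with $g=1$. By Jensen's inequality and $\|\Sigma_n\|_t\le CB$, the denominator under $\gamma_n$ is at least $e^{-Ck}$. Now use
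\[
\Big|\frac ab-\frac{a'}{b'}\Big|\le\frac{|a-a'|+|a/b|\,|b-b'|}{b'} ,
\]
where $a/b$ and $a'/b'$ are the averages under $\nu_n$ and $\gamma_n$.
\end{proof}

\subsection{The mean intensity}

Define
\[
\bar\lambda_t=\frac1n\sum_if(U^i_t),\qquad \delta_t=|M_t-m(t)|\wedge1,\qquad \Delta_t=\int_0^t\delta_s\,ds .
\]
The next result does not use (A3).

\begin{proposition}\label{prop:mean}
Assume (A1)--(A2). There is a constant $C_*$ such that, for every $\eta>0$, the event $\{\mathcal E(\eta)>\eta\}$ is negligible, where
\[
\mathcal E(\eta)=\kappa\int_0^T\big(|\bar\lambda_t-F(t,M_t)|-\eta-C_*\Delta_t\big)^+dt .
\]
\end{proposition}

\begin{proof}
The proof has four steps. It uses a truncation level $k$, and the constants $C$ do not depend on $k$.

\textbf{Step 1}. We couple the spikes with independent copies of $N^*$. Let $\Pi^i$ be independent unit Poisson measures on $[0,T]\times[0,\bar f]\times\{1,\dots,d\}$. Let $Z^i_t$ count the points of $\Pi^i$ up to time $t$. A point $(t,\theta,a)$ of $\Pi^i$ is a spike of $N^{i,a}$ if $\theta\le\hat\lambda^{i,a}_t$, and a spike of $N^{*i,a}$ if $\theta\le\lambda^{*a}_t(N^{*i})$. Then $(N^i)_i$ has the same law as under $\PP$, and the $N^{*i}$ are independent copies of $N^*$. Let $\tau_i$ be the first time at which $N^i$ and $N^{*i}$ differ. Put
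\[
E^i_t=1_{\{\tau_i\le t\}}+\int_{[0,t]}\delta_s\,dZ^i_s,\qquad w(z)=(1+z)^21_{\{z\le k\}},\qquad D_t=\frac1n\sum_iw(Z^i_t)E^i_t .
\]

\textbf{Step 2}. We define a good event. Let $Z$ be Poisson with mean $d\bar fT$, and put $\epsilon_k=\EE[(1+Z)^2;Z>k]$. Then $e^{Ck}\epsilon_k\to0$ for every $C$. Let $\mathcal J=\{j:Z^j_T\le k\}$. Define $\Sigma_n$ as in Lemma~\ref{lem:compare}(iii), and define $\Sigma_n^*$ in the same way from the $N^{*j}$. Let $\Omega_k$ be the event on which
\begin{enumerate}[(G1)]
\item $n^{-1}\sum_i(1+Z^i_T\wedge k)^4\le B:=2\EE(1+Z)^4$;
\item $n^{-1}\sum_{i\notin\mathcal J}Z^i_T(Z^i_T\wedge\kappa)\le2\epsilon_k$;
\item $\|\Sigma^*_n-\Sigma\|_T\le C\epsilon_k$;
\item the martingale part of $D$ is bounded by $\epsilon_k$ on $[0,T]$.
\end{enumerate}
We claim that, for fixed $k$, the complement of $\Omega_k$ is negligible.

For (G1), use Hoeffding's inequality. For (G4), use Bernstein's inequality: the jumps of $D$ are at most $(1+k)^3/n$, and they occur at rate at most $nd\bar f$.

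For (G3), note that $S^{*c}_u=H^c(0)N^*_{u-}+\int_0^u(H^c)'(u-s)N^*_s\,ds$. It is therefore enough to control the averages of $1_{\{j\in\mathcal J\}}N^{*j,a}_{u-}N^{*j,b}_{v-}$ uniformly in $(u,v)$. These variables are bounded by $k^2$ and monotone in $u$ and $v$, and their means are continuous. So Hoeffding's inequality on a finite grid applies. The bias of $\Sigma_n^*$ is at most $C(\epsilon_k+|p_n-p|)$.

For (G2), fix $\theta>0$. By dominated convergence, with the bound $\theta Z^2e^{\theta Z}$,
\[
\kappa\Big(\EE\exp\Big(\frac\theta\kappa Z(Z\wedge\kappa)1_{\{Z>k\}}\Big)-1\Big)\to\theta\,\EE[Z^2;Z>k]\le\theta\epsilon_k .
\]
By the exponential Chebyshev inequality, (G2) fails with probability at most $e^{-v_n(\theta\epsilon_k-o(1))}$. As $\theta$ is arbitrary, the claim follows.

\textbf{Step 3}. We bound $D$ on $\Omega_k$, for $n$ large. The paths $S^{c,j}$ and $S^{*c,j}$ agree on $[0,t]$ unless $\tau_j\le t$, and both are bounded there by $CZ^j_t$. So $\|\Sigma_n-\Sigma_n^*\|_t\le CD_t$.

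Apply Lemma~\ref{lem:compare} three times. Part (i) replaces $M$ by $m$, part (iii) with $z_j=Z^j_T$ replaces $\nu_n$ by $\gamma_n$, and part (ii) replaces $\gamma_n$ by $\gamma$. For every $i$ with $Z^i_t\le k$ we obtain
\begin{equation}\label{eq:onesite}
\big|\langle g\rangle_t^{N^i,M,\nu_n}-\langle g\rangle_t^{N^i,m,\gamma}\big|\le C(\Delta_t+E^i_t)+C(1+Z^i_t)^2(D_t+b_k),
\end{equation}
where $b_k=e^{Ck}\epsilon_k\to0$. Taking $g(y)=f_a(M^a_t+y^a_t)$ shows that $|\hat\lambda^i_t-\lambda^*_t(N^i)|$ is at most $C\delta_t$ plus the right side of \eqref{eq:onesite}.

At a point of $\Pi^i$, the count $Z^i$ increases by one. The variable $E^i$ increases by $\delta_t$, and by one more if the point is $\tau_i$. Before $\tau_i$, the rate of that last event is $\sum_a|\hat\lambda^{i,a}_t-\lambda^{*a}_t(N^i)|$. Since $w(z+1)\le4w(z)$, the drift of $D$ is at most
\[
\frac Cn\sum_iw(Z^i_t)\big(E^i_t+\delta_t+|\hat\lambda^i_t-\lambda^*_t(N^i)|\big)\le C(D_t+\delta_t+\Delta_t+b_k).
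\]
Here we used \eqref{eq:onesite} and (G1). By (G4) and Gronwall's inequality, $D_t\le C(\Delta_t+b_k)$ for all $t\le T$.

By (G2), at most $2\epsilon_kn$ sites have $Z^i_T>k$. Averaging \eqref{eq:onesite} over the other sites gives, on $\Omega_k$ and for all $t$,
\begin{equation}\label{eq:average}
\frac1n\sum_i1_{\{\tau_i\le t\}}+\frac1n\sum_i\big|\langle g\rangle_t^{N^i,M,\nu_n}-\langle g\rangle_t^{N^{*i},m,\gamma}\big|\le C(\Delta_t+b_k).
\end{equation}

\textbf{Step 4}. Put
\[
e_t=\sup_{x\in\R^d}\Big|\frac1n\sum_i\langle f(x+y_t)\rangle_t^{N^{*i},m,\gamma}-F(t,x)\Big| .
\]
The summands are independent and bounded, and their mean is $F(t,x)$ by the tower property. The $a$th component depends only on $x_a$ and is increasing in it. Hoeffding's inequality, applied at $O(1/\eta)$ levels of each $F_a(t,\cdot)$, gives $\PP(e_t>\eta/3)\le Ce^{-cn}$ uniformly in $t$, with constants depending on $\eta$. By Fubini's theorem and Markov's inequality, it is negligible that $\kappa\int_0^T(e_t-\eta/3)^+dt>\eta/2$.

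Now use \eqref{eq:average} with $g(y)=f_a(M^a_t+y^a_t)$ and with $k$ large. For a constant $C_*$ that does not depend on $\eta$, it is negligible that
\[
\kappa\int_0^T\Big(\Big|\frac1n\sum_i\hat\lambda^i_t-F(t,M_t)\Big|-\frac{2\eta}3-C_*\Delta_t\Big)^+dt>\frac\eta2 .
\]
This event involves only the spikes, so it is also negligible for the original network.

In the original network, the variables $f(U^i_t)$ are independent given $\mathcal F_t$, with means $\hat\lambda^i_t$. So $\PP(|\bar\lambda_t-n^{-1}\sum_i\hat\lambda^i_t|>\eta/3)\le Ce^{-cn}$. One more application of Fubini's theorem and Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LLN}}

\textbf{Step 1}. We compare $M$ with the flow \eqref{eq:fast} on short intervals. Put
\[
X_t=\kappa\Big(\bar N_{t-}-\int_0^tr(s)\,ds\Big),\qquad W_t=\kappa\Big(\bar N_{t-}-\int_0^t\bar\lambda_s\,ds\Big).
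\]
Integration by parts in \eqref{eq:split} gives $M_t=x(t)+H(0)X_t+\int_0^tH'(t-s)X_s\,ds$. Since $H(0)$ is invertible, Gronwall's inequality shows that $1+\sup_{[0,t]}|X|$ and $1+\sup_{[0,t]}|M|$ are comparable. Since $H$ is $C^2$,
\begin{equation}\label{eq:increment}
|M_t-M_s-H(0)(X_t-X_s)|\le C(t-s)\Big(1+\sup_{[0,t]}|X|\Big),\qquad s\le t .
\end{equation}

Fix $L>0$ and $\eta\in(0,1)$. A \emph{window} is an interval $[s,s+L/\kappa]\cap[0,T]$. It is \emph{calm} if $|W_t-W_s|\le\eta$ throughout. The components of $v_nW$ are, up to left limits, martingales with unit jumps, and their predictable variation over a window is at most $\bar fLv_n$. By Bernstein's inequality, given the graph and the past,
\begin{equation}\label{eq:calm}
\text{a window fails to be calm with probability at most }2de^{-cv_n},\qquad c=c(\eta,L)>0 .
\end{equation}

Suppose that $\mathcal E(\eta)\le\eta$, that $|M|\le R_0$ on $[0,s]$, and that the window starting at $s$ is calm. We have $X_t=\kappa\int_0^t(\bar\lambda-r)+W_t$, so $X$ is bounded up to the end of the window. The functions $F$ and $r$ are Lipschitz, and $\Delta$ grows by at most $L/\kappa$ in the window. So \eqref{eq:increment} gives, for $n$ large,
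\[
\Big|M_{s+u/\kappa}-M_s-H(0)\int_0^u\big(F(s,M_{s+u'/\kappa})-r(s)\big)\,du'\Big|\le C(\eta+\Delta_s).
\]
By Gronwall's inequality,
\begin{equation}\label{eq:shadow}
|M_{s+u/\kappa}-\varphi^s_u(M_s)|\le C(\eta+\Delta_s)\qquad\text{throughout the window}.
\end{equation}
The constant depends on $L$ but not on $\eta$ or $R_0$.

\textbf{Step 2}. We bound $\Delta$. Let $\rho$ be a radius of stability, and choose $L$ with $C_0e^{-c_0L}\le1/2$. Fix $L_0\ge0$ and put
\[
s_j=\frac{L_0+jL}\kappa,\qquad \varrho_j=|M_{s_j}-m(s_j)|,\qquad \tau=\inf\{t\ge s_0:|M_t-m(t)|>\rho\}\wedge T .
\]
Consider the event on which $\mathcal E(\eta)\le\eta$, $|M|\le R_0$ on $[0,s_0]$, $\varrho_0\le\rho$, and at most $l$ of the windows starting at the $s_j$ are not calm. Since $M$ is left continuous, $|M-m|\le\rho$ on $[s_0,\tau]$. If $s_j\le\tau$ and window $j$ is calm, then \eqref{eq:radius} and \eqref{eq:shadow} give
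\begin{equation}\label{eq:contract}
|M_t-m(t)|\le C_0e^{-c_0\kappa(t-s_j)}\varrho_j+C(\eta+\Delta_{s_j})\qquad\text{throughout window }j .
\end{equation}
Hence, whenever $s_{j+1}\le\tau$,
\begin{equation}\label{eq:recursion}
\varrho_{j+1}\le\tfrac12\varrho_j+C(\eta+\Delta_{s_j})+\rho\,1_{\{\text{window $j$ is not calm}\}} .
\end{equation}
For $s_J\le\tau$, summation gives $\sum_{j\le J}\varrho_j\le2\rho(1+l)+C\sum_{j\le J}(\eta+\Delta_{s_j})$. Integrate \eqref{eq:contract} over the calm windows, and use $\delta\le1$ elsewhere. This gives
\[
\Delta_{s_{J+1}\wedge T}\le\frac{C(1+l+L_0)}\kappa+C\eta+\frac C\kappa\sum_{j\le J}\Delta_{s_j}.
\]
There are $O(\kappa)$ windows. The discrete Gronwall inequality therefore gives, for $n$ large,
\begin{equation}\label{eq:Delta}
\Delta_\tau\le C\eta,
\end{equation}
where $C$ depends on neither $l$ nor $\eta$.

\textbf{Step 3}. We prove (i). By (A3), we can choose $L_0$ with $|\varphi^0_{L_0}(x(0))-m(0)|\le\rho/(4C_0)$. If $x(0)=m(0)$, we take $L_0=0$.

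By \eqref{eq:calm}, Proposition~\ref{prop:mean} and $\kappa\le v_n$, the following holds outside an event of probability $e^{-cv_n}$: we have $\mathcal E(\eta)\le\eta$, and all windows, including $[0,s_0]$, are calm. For small $\eta$, \eqref{eq:shadow} on $[0,s_0]$ then shows that $M$ is bounded there and that $\varrho_0\le\rho/(2C_0)$.

By \eqref{eq:contract}--\eqref{eq:Delta} with $l=0$,
\[
|M_t-m(t)|\le C_02^{-j}\varrho_0+C\eta\qquad\text{throughout window }j,\text{ if }s_j\le\tau .
\]
For small $\eta$ the right side is less than $\rho$. So $\tau=T$, and the bound holds in every window. This proves (i), and it shows that $\Delta_T\le C\eta$ and that $X$ is bounded on the same event.

\textbf{Step 4}. We prove (ii) and (iii). The bounds of Step 3 on $M$ and $\Delta_T$ concern only the spikes, so they also hold in the coupling of Proposition~\ref{prop:mean}. By \eqref{eq:average} and exchangeability, $\PP(\tau_1\le T)\to0$. This gives (iii).

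For (ii), let $g(y)=\chi(M_{t_1}+y_{t_1},\dots,M_{t_l}+y_{t_l})$, and define $g^*$ in the same way with $m$ in place of $M$. By conditional independence, \eqref{eq:bayes} and Hoeffding's inequality, the average in (ii) is within $\epsilon/3$ of
\[
\frac1n\sum_i\psi(N^i)\langle g\rangle_T^{N^i,M,\nu_n}
\]
outside a negligible event. By \eqref{eq:average} and Step 3, with $k$ large and $\eta$ small, this is within $\epsilon/3$ of
\[
\frac1n\sum_i\psi(N^{*i})\langle g^*\rangle_T^{N^{*i},m,\gamma}
\]
outside an event of probability $e^{-cv_n}$. The last expression is an average of bounded independent variables whose mean is the limit in (ii). Hoeffding's inequality finishes the proof of (ii).

Finally, if $\PP(E_n)\le e^{-cv_n}$, then $\PP_A(E_n)>e^{-cv_n/2}$ has probability at most $e^{-cv_n/2}$. This is summable because $v_n\ge\sqrt n$. The Borel--Cantelli lemma gives the statement under $\PP_A$. \qed

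\subsection{Proof of Theorem~\ref{thm:LD}}

Take $L_0=0$ above, so that $\tau$ is the first time at which $|M-m|$ exceeds $\rho$, capped at $T$. The event in the theorem is $\{\tau<T\}$.

\textbf{Step 1}. We show that the error in the mean intensity can be ignored. By \eqref{eq:calm}, more than $l$ windows fail to be calm with probability at most $(C\kappa)^le^{-clv_n}$. Since $l$ and $\eta$ in \eqref{eq:Delta} are arbitrary, $\{\Delta_\tau>\eta\}$ is negligible for every $\eta>0$. By Proposition~\ref{prop:mean}, for all $L,\eta>0$ the event
\begin{equation}\label{eq:error}
\Big\{\int_0^L\big|\bar\lambda_{s+u/\kappa}-F(s,M_{s+u/\kappa})\big|\,du>\eta\ \text{ for some }s\le\tau\wedge(T-L/\kappa)\Big\}
\end{equation}
is negligible. From now on $L$ denotes an arbitrary window length.

By the Borel--Cantelli argument above, for almost every sequence of graphs the events \eqref{eq:error} are also negligible under $\PP_A$, and Theorem~\ref{thm:LLN}(i) holds under $\PP_A$ for every $\epsilon$. The rest of the proof uses only these two facts, so it applies to $\PP$ and $\PP_A$ alike.

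\textbf{Step 2}. We prove an upper bound in one window. Let $s_n\to s$ with $s_n\le T-L/\kappa$. For $u\le L$, put
\[
g^n_u=M_{s_n+u/\kappa},\qquad \xi^n_u=\kappa\big(\bar N_{(s_n+u/\kappa)-}-\bar N_{s_n-}\big),\qquad \lambda^n_u=\bar\lambda_{s_n+u/\kappa}.
\]
Then $v_n\xi^n$ is a counting process with intensity $v_n\lambda^n$. On $\{s_n\le\tau\}$, the point $g^n_0$ is bounded, and \eqref{eq:increment} gives, uniformly in $u$,
\begin{equation}\label{eq:gxi}
g^n_u=g^n_0+H(0)(\xi^n_u-r(s)u)+o(1)(1+|\xi^n_L|).
\end{equation}
For bounded measurable $\theta:[0,L]\to\R^d$, the variable
\[
\Lambda^\theta=\exp\Big(v_n\int_0^L\theta\cdot d\xi^n-v_n\int_0^L\sum_a\lambda^{n,a}_u(e^{\theta_a(u)}-1)\,du\Big)
\]
has conditional mean one, given the graph and the spikes before $s_n$.

Let $g$ be continuous, let $z_u=r(s)u+H(0)^{-1}(g_u-g_0)$, and let $\theta$ be a step function. Suppose that $s_n\le\tau$, that $\|g^n-g\|_\infty\le\eta$, and that \eqref{eq:error} does not occur. By \eqref{eq:gxi}, for $n$ large,
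\[
\frac1{v_n}\log\Lambda^\theta\ge\int_0^L\theta\cdot dz-\int_0^L\sum_aF_a(s,g_u)(e^{\theta_a(u)}-1)\,du-C_\theta\eta .
\]
The supremum over step functions $\theta$ of the difference of the two integrals is $I_{s,L}(g)$. Markov's inequality now gives
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\frac1{v_n}\log\PP\big(s_n\le\tau,\ \|g^n-g\|_\infty\le\eta\big)\le-I_{s,L}(g).
\]
The increments of each component of $v_n\xi^n$ are dominated by those of a Poisson process of rate $v_n\bar f$. So on $\{s_n\le\tau\}$, the paths $g^n$ are exponentially tight, with continuous limit points. A finite covering argument then gives, for any events $E_n\subset\{s_n\le\tau\}$,
\begin{equation}\label{eq:windowUB}
\limsup_{n\to\infty}\frac1{v_n}\log\PP(E_n)\le-\inf_{g\in\Gamma}I_{s,L}(g),
\end{equation}
where $\Gamma$ is the set of continuous paths that are uniform subsequential limits of values taken by $g^n$ on $E_n$.

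\textbf{Step 3}. We prove the upper bound of the theorem. A slow radial path has finite cost, because $r>0$. So $V(\rho)<\infty$.

Fix $\epsilon>0$. Straight paths show that there is $\delta\in(0,\rho)$ with $V_s(y)\le\epsilon$ whenever $|y-m(s)|\le\delta$, for all $s$. Choose $L_1$ with $C_0e^{-c_0L_1}\rho\le\delta/2$. Suppose that a path $g$ stays in the annulus $\delta\le|g-m(s)|\le\rho$ during a time interval of length $L_1$. By \eqref{eq:radius}, it ends at distance at least $\delta/2$ from the solution of \eqref{eq:fast} with the same starting point. By Gronwall's inequality, $\int|z'-F(s,g)|\,du\ge c$ on this interval. Since $R(z,y)\ge c\min(|z-y|,|z-y|^2)$ for $0<y\le\bar f$, the cost of the interval is at least some $c_1>0$, uniformly in $s$. Choose $L$ with $c_1\lfloor(L-1)/L_1\rfloor\ge V(\rho)$.

Cover $[0,T]$ by $O(\kappa)$ intervals of length $L/\kappa$ contained in $[0,T]$, so that every subinterval of length at most $(L-1)/\kappa$ lies in one of them. If $\tau<T$, one of these intervals contains $[(\tau-(L-1)/\kappa)^+,\tau]$. For each $n$, let $s_n$ be the left end of the interval for which this event is most likely, and let $E_n$ be that event. Since $\log\kappa=o(v_n)$, it is enough to bound $\PP(E_n)$. We may pass to a subsequence along which $s_n\to s$.

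The jumps of $M$ are $O(1/v_n)$. So for each $g\in\Gamma$ there is a time $u_1$ such that $|g-m(s)|\le\rho$ on $[0,u_1]$, with equality at $u_1$. Moreover, either $g_0=m(s)$ or $u_1\ge L-1$. If $g$ comes within $\delta$ of $m(s)$ before $u_1$, then $I_{s,L}(g)\ge V(\rho)-\epsilon$, by concatenation of paths. Otherwise $g$ stays in the annulus for a time $L-1$, and $I_{s,L}(g)\ge V(\rho)$. The upper bound follows from \eqref{eq:windowUB}.

\textbf{Step 4}. We prove the lower bound. Fix $\epsilon>0$. Choose $s$, $L$ and $g$ with
\[
g_0=m(s),\qquad |g_L-m(s)|>\rho,\qquad I_{s,L}(g)\le V(\rho)+\epsilon .
\]
This is possible by adding a short radial segment to a nearly optimal path. We may assume that $z'$ in \eqref{eq:action} is a positive step function. Indeed, we can average it over a fine partition and add a small constant; by Jensen's inequality, this increases the cost by an arbitrarily small amount.

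Take $s_n=s\wedge(T-L/\kappa)$ and $\theta_a=\log(z_a'/F_a(s,g))$, and let $d\mathbb Q=\Lambda^\theta d\PP$. The two measures agree before time $s_n$. So by Theorem~\ref{thm:LLN}(i), $\mathbb Q(s_n\le\tau)\to1$ and $g^n_0\to m(s)$ in $\mathbb Q$-probability. Since $\EE(\Lambda^\theta)^2\le e^{Cv_n}$, the Cauchy--Schwarz inequality shows that the events \eqref{eq:error} have $\mathbb Q$-probability tending to zero.

Under $\mathbb Q$, the process $v_n\xi^{n,a}$ has intensity $v_n\lambda^{n,a}e^{\theta_a}$. By \eqref{eq:gxi} and Bernstein's inequality,
\[
g^n_u=m(s)+H(0)\int_0^u\big(e^{\theta}F(s,g^n)-r(s)\big)\,du'+o(1)
\]
uniformly in $\mathbb Q$-probability, where the product is taken componentwise. The path $g$ solves this equation with no error. By Gronwall's inequality, $g^n\to g$ in $\mathbb Q$-probability. It follows that $\mathbb Q(\tau<T)\to1$ and that $v_n^{-1}\log\Lambda^\theta\to I_{s,L}(g)$ in $\mathbb Q$-probability. Therefore
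\[
\PP(\tau<T)=\EE_{\mathbb Q}\big[(\Lambda^\theta)^{-1};\tau<T\big]\ge\exp\big(-v_n(V(\rho)+\epsilon+o(1))\big).
\]
This proves the limit. Theorem~\ref{thm:LLN}(i) with $t_0=0$ then shows that $V(\rho)>0$. \qed

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Let $\xi$ be standard normal. The function $\EE f_a(y+\sqrt\sigma\,\xi)$ is $C^1$ in $(y,\sigma)\in\R\times[0,\infty)$, with $\sigma$-derivative $\frac12\EE f_a''(y+\sqrt\sigma\,\xi)$. Its $y$-derivative is positive, and its range in $y$ is $(\inf f_a,\sup f_a)$. So the first equation in \eqref{eq:limit} determines $m_a(t)$ as a locally Lipschitz function of $t$ and $\Sigma_{aa}(t,t)$.

With this choice of $m$, the second equation reads $\Sigma=\Psi\Sigma$, where
\begin{align*}
\Psi\Sigma(t,s)=(1-p)\sum_c\Big[&\int_0^{t\wedge s}H^c(t-u)\operatorname{diag}(r(u))H^c(s-u)^\top du\\
&+\int_0^t\!\!\int_0^sH^c(t-u)\,Q_\Sigma(u,v)\,H^c(s-v)^\top dv\,du\Big]
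\end{align*}
and $Q_\Sigma(u,v)=\EE[f(m(u)+G_u)f(m(v)+G_v)^\top]$.

The kernel $\Psi\Sigma$ is positive semidefinite, being a sum of second moment kernels. Since $f$ is bounded, its supremum and its Lipschitz constant are bounded by a number $B_0$ that does not depend on $\Sigma$. The covariance functions with these two bounds form a closed set, and their Gaussian processes have continuous versions. On this set, Gaussian interpolation as in Lemma~\ref{lem:compare}(ii) and the Lipschitz dependence of $m$ give $|Q_\Sigma-Q_{\Sigma'}|(u,v)\le C\|\Sigma-\Sigma'\|_{u\vee v}$. Hence
\[
\|\Psi\Sigma-\Psi\Sigma'\|_t\le C\int_0^t\|\Sigma-\Sigma'\|_u\,du .
\]
Picard iteration gives a unique fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Run $k$ copies of the network on the same graph, independently given $A$. Together they form a network of the form \eqref{eq:model} with $dk$ populations, whose kernels are block diagonal with $k$ blocks $H^c$. This network satisfies (A1) and (A2).

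Let $(G^{(1)},\dots,G^{(k)})$ be the Gaussian process in its limit equations. Any ordered subfamily of the copies solves the limit equations for fewer copies. By the uniqueness in Proposition~\ref{prop:wp}, each copy has the original $m$ and $\Sigma$. For the same reason, all cross-covariances equal one symmetric kernel $\Sigma^0$, which does not depend on $k$. The equation \eqref{eq:fast} splits into $k$ identical blocks, so (A3) holds too.

The process $(G^{(1)}-G^{(2)})/\sqrt2$ has covariance $\Sigma-\Sigma^0$, and the average of the $k$ processes has covariance $\Sigma^0+(\Sigma-\Sigma^0)/k$. Letting $k\to\infty$, we see that both $\Sigma^0$ and $\Sigma-\Sigma^0$ are covariances. We may thus write $G^{(j)}=G^0+G^{1,j}$ with independent summands, where $G^0$ has covariance $\Sigma^0$.

Given $G^0$, the limiting spike trains of the copies are independent and identically distributed. So the off-diagonal blocks of \eqref{eq:limit} are exactly \eqref{eq:overlap}. Conversely, any decomposition satisfying \eqref{eq:overlap} solves the limit equations for two copies. This gives uniqueness.

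Now apply Theorem~\ref{thm:LLN}(iii) to the $k$ copies. For bounded measurable $\psi_{ij}$,
\[
\EE\prod_{j\le k}\EE_A\Big[\prod_{i\le l}\psi_{ij}(N^i)\Big]\longrightarrow\prod_{i\le l}\EE\prod_{j\le k}\EE[\psi_{ij}(N^*)\mid G^0].
\]
Taking each $\psi_{ij}$ equal to $\psi_i$ or to $1$ gives the limits of all joint moments of the bounded variables $\EE_A[\prod_i\psi_i(N^i)]$ and $\EE_A[\psi_i(N^i)]$, $i\le l$. These limits are the joint moments of $\prod_i\zeta_i$ and $\zeta_1,\dots,\zeta_l$, where the $\zeta_i$ are independent and distributed as $\EE[\psi_i(N^*)\mid G^0]$. Both assertions follow.
\end{proof}

\end{document}
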